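# On the spontaneous breaking of an extensive symmetry in Bayesian matrix factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In extensive rank matrix factorization the signal is only defined up to a permutation of its columns, a group that grows with the system size. We prove that this symmetry is spontaneously broken, for every centered non-Gaussian sub-Gaussian prior, every i.i.d. noise of finite variance, and almost all aspect ratios. The posterior is then a single orbit of pure states. The Bayes risk for the quotiented distance obeys an I-MMSE relation in a vanishing field, and the optimal estimator is a posterior mean in a field that the observer can generate. For Gaussian noise we show that one scalar $q$ describes the overlap matrix, and we find the exact critical field that selects a state. If the prior is even and only unsigned permutations are quotiented, the risk is $1-q/3$.

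## I. Introduction

A symmetric Gibbs measure has no magnetization, even in an ordered phase. The classical remedy is to apply a small field and remove it after the thermodynamic limit. Bayesian inference meets the same difficulty when a group acts on the signal and leaves the observations untouched. The posterior mean is then uninformative, and errors must be measured with a distance quotiented by the group.

For a group of fixed order, as in the stochastic block model [2], one expects the two viewpoints to agree. Semerjian [1] pointed out that this is unclear when the group grows with the system, his main example being the recovery of an $n\times r$ matrix $X$ from a noisy version of $XX^T$, with $r$ proportional to $n$. He wrote the optimal estimator as a three-level problem: an assignment, inside a posterior average, inside a minimization. He argued that its links with mutual information and with local marginals are lost, and left open whether the posterior breaks into pure states.

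We answer this question positively and restore both links asymptotically. The main step is to show that a vanishing field reveals nothing useful beyond the labelling of the columns. This does not follow from symmetry alone, and it fails for Gaussian priors.

The closest study of this model is [3], which gives numerical and mean-field evidence for a phase where $X$ is recoverable up to these ambiguities. Small side information is a standard tool at finite rank [4,5]. It was proposed as a substitute for a quotiented error in [6,7], and it yields overlap concentration in [8,9]. Those concentration results require a fixed rank and a perturbing field. Our overlap results concern the unperturbed posterior at extensive rank.

Several ingredients are borrowed. Aligning samples to a pivot, and averaging in the quotient, are known treatments of label switching [10,11]. Identification through cumulants is classical in the theory of linear forms and in independent component analysis [12,13]. Controlling data-dependent tests by mutual information is the idea of [14]. The area argument for the critical field follows work on planted matchings [15], and the same constant 2 appears in the matching threshold of [16].

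Sec. II defines the model and states the results. Sec. III bounds the quotiented risk from below and Sec. IV from above. Sec. V derives the structure of the posterior, and Sec. VI refines it for Gaussian noise. Sec. VII discusses the hypotheses and what remains open.

## II. Definitions

### A. The model

The entries of $X\in\mathbb R^{n\times r}$ are i.i.d. with a law $P$ that is centered, of unit variance, sub-Gaussian, and **not Gaussian**. One observes
$$Y_{ij}=\frac1{\sqrt r}(XX^T)_{ij}+Z_{ij},\qquad i\le j .$$
The noise entries are independent of each other and of $X$. Off the diagonal they share a centered law of variance $\Delta\in[0,\infty)$, and on the diagonal they share an arbitrary law. We fix $0<a<b$ and let $r\to\infty$ with $ar\le n\le br$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Frobenius product and norm, and $X_\mu$ for a column. For a random $n\times r$ matrix we set $\|T\|_{\rm av}^2=\mathbb E\|T\|^2/(nr)$. The notation ${\rm mmse}(S|D)$ stands for the minimal mean square error per entry of $S$ given $D$.

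### B. Quotiented distances

Let $\mathcal S_r$ and $\mathcal B_r$ be the groups of permutation matrices and of signed permutation matrices. We take $G=\mathcal B_r$ if $P$ is even and $G=\mathcal S_r$ otherwise. Then $(Xg,Y)$ has the law of $(X,Y)$ for all $g\in G$, and $\ln|G|\le r\ln 2r$. Following [1], define
$$d_G(X,T)=\min_{g\in G}\|Xg-T\|^2,\qquad R_G(n)=\inf_{T=T(Y)}\frac{\mathbb E\,d_G(X,T)}{nr},\qquad q=1-R_G(n).$$
Randomized estimators do not lower this infimum. We fix an exact minimizer $X^*(Y)$, which is the solution of the three-level problem.

Let $g^*$ minimize $\|Xg-X^*\|$, with ties broken uniformly. By symmetry, given $Y$, the element $g^*$ is uniform on $G$ and independent of $Xg^*$. The optimality of $X^*$ forces $X^*=\mathbb E[Xg^*|Y]$, hence $\|X^*\|_{\rm av}^2=q$.

### C. States and fields

We call *state* $\mathbb P_g$ the law of $X$ given $Y$ and $g^*=g$. The posterior is the uniform mixture of the $|G|$ states, and $\mathbb P_g$ is the image of $\mathbb P_I$ under $x\mapsto xg^{-1}$. Such a decomposition always exists. The question is whether the states are pure, in the sense that their overlap matrix concentrates. We measure $r\times r$ matrices along their worst matching:
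$$\|B\|_\diamond=\frac1r\max_{h\in\mathcal B_r}{\rm Tr}(hB)=\frac1r\max_\pi\sum_\mu|B_{\mu\pi(\mu)}| .$$

A *field* of strength $t$ is an extra observation $H_t=\sqrt t\,X+W$, with $W$ an independent standard Gaussian matrix. We put
$$M=\mathbb E[X|Y,H_t],\qquad \xi=X-M,\qquad e(n,t)=\|\xi\|_{\rm av}^2 .$$
The function $e$ is non-increasing in $t$. It is also non-increasing in $n$, since by exchangeability it is the error on the first row. The I-MMSE relation [17] gives
$$\iota(n,t):=\frac{2I(X;H_t|Y)}{t\,nr}=\frac1t\int_0^te(n,s)\,ds\ \ge\ e(n,t).$$

### D. Results

**Theorem 1.**

1. For all $n,r$ and $t>0$, $\ R_G(n)\ge\iota(n,t)-\dfrac{2\ln|G|}{t\,nr}$.
2. For each $\delta\in(0,1/2)$ there are $t_0>0$ and $r_0$ such that, for $t\le t_0$, $r\ge r_0$ and $ar\le n\le br$,
$$R_G(n)\le e(\lfloor(1-\delta)n\rfloor,t)+2\delta .$$
3. $\lim_{\alpha\to\infty}\limsup_{r\to\infty}R_G(\lfloor\alpha r\rfloor)=0$.

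Item 3 shows that $q$ is close to 1 when $n/r$ is large, so what follows is not vacuous.

Fix a sequence $\tau=\tau_r\to0$ with $\tau\ge1/\ln r$. It may vanish arbitrarily slowly. Call a sequence of sizes $n=n_r$ *regular* if $R_G(n)\le e(n,2\tau)+o(1)$.

**Theorem 2.** One can remove $o(r)$ integers from $[ar,br]$ so that every sequence of remaining sizes is regular. For regular sizes and fields with $(\ln r)/r\ll t\le\tau$, the following hold.

1. *I-MMSE relation.* $R_G(n)=e(n,t)+o(1)=\iota(n,t)+o(1)$.
2. *Optimal estimator.* $\mathbb E\,d_G(X^*,M)=o(nr)$. Moreover, draw one posterior sample $X'$ and an independent Gaussian $W'$. The posterior mean computed in the artificial field $\sqrt t\,X'+W'$ has risk $R_G(n)+o(1)$.
3. *Pivot estimator.* Fix $k\ge1$, draw $k$ posterior samples, align each optimally to the first, and average them. The risk is $(1+1/k)R_G(n)+o(1)$.
4. *Purity.* Two independent samples $x,x'$ of $\mathbb P_I$ satisfy $\mathbb E\|x^Tx'-X^{*T}X^*\|_\diamond=o(n)$.

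If $e(\lfloor\alpha r\rfloor,t)$ converges for all $\alpha,t>0$, Theorem 1 also gives the usual order of limits:
$$\lim_{r\to\infty}R_G(\lfloor\alpha r\rfloor)=\lim_{t\to0}\lim_{r\to\infty}e(\lfloor\alpha r\rfloor,t).$$
This holds except at the jumps of the monotone right-hand side, which are at most countable.

**Theorem 3.** Suppose that all noise entries are Gaussian with positive variance, and that the sizes are regular.

1. *Scalar order parameter.* $\mathbb E\|X^{*T}X^*/n-qI\|_\diamond\to0$. Two independent posterior samples satisfy
$$\mathbb E\min_{g\in G}\|(X^1)^TX^2/n-qg\|_\diamond\to0 .$$
2. *Critical field.* Assume $\liminf q>0$ and let $t_c=2\ln r/(qn)$. Then $e(n,\gamma t_c)\to1$ for fixed $\gamma<1$, and $e(n,\gamma t_c)=1-q+o(1)$ for fixed $\gamma>1$.
3. *Unsigned permutations.* If $P$ is even, the optimal risk for the distance quotiented by $\mathcal S_r$ only, which is the one written in [1], is $1-q/3+o(1)$.

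## III. Symmetries as a small amount of information

A group element carries $O(r\ln r)$ nats, whereas the signal has $nr$ entries. The next lemma shows that a weak field dominates such information.

**Lemma 1.** Let $S$ be square integrable with $N$ entries, let $D$ and $J$ be arbitrary, and let $H_t=\sqrt t\,S+W$ with $W$ independent of $(S,D,J)$. Then
$${\rm mmse}(S|D,J)\ge\frac{2}{tN}\big[I(S;H_t|D)-I(S;J|D)\big]\ge{\rm mmse}(S|D,H_t)-\frac{2I(S;J|D)}{tN}.$$

*Proof.* The chain rule gives $I(S;H_t|D)=I(J;H_t|D)+I(S;H_t|D,J)$. The first term is at most $I(S;J|D)$ by data processing. The second is at most $\frac{tN}2{\rm mmse}(S|D,J)$, by the I-MMSE relation and the monotonicity of its integrand. The same two facts give the last inequality. ∎

Since $R_G(n)=\|X-X^*(g^*)^{-1}\|_{\rm av}^2\ge{\rm mmse}(X|Y,g^*)$, the choice $D=Y$, $J=g^*$ proves Theorem 1.1.

## IV. Additional rows as a substitute for the field

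We now show that a few more rows allow the observer to simulate the field, up to an element of $G$. The new rows act as test data for the value of an assignment problem.

### A. Characteristic functions determine assignments

Let $u_1,u_2,\dots$ be i.i.d. with law $P$, and let $\kappa_k$ be the cumulants of $P$. We need the following fact.

*Infinitely many even cumulants are non-zero. If $P$ is not even, infinitely many odd cumulants are non-zero too.*

Indeed, $\ln\mathbb Ee^{su_1}$ is real analytic and lies in $[0,Cs^2]$. If its even part is a polynomial, it is quadratic. Then $u_1-u_2$ is Gaussian, and so is $P$ by Cramér's decomposition theorem. If its odd part is a polynomial, it is linear, hence zero because $P$ is centered, and $P$ is even.

For $c\in\mathbb R^r$ and $Q\in\mathbb R^{r\times r}$ define
$$\psi(c)=\mathbb E\,e^{i\sum_\nu c_\nu u_\nu},\qquad\Lambda(Q)=\max_{g\in G}{\rm Tr}(Qg).$$

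**Lemma 2.** Given $K,\delta>0$ and $\rho\in(0,1]$, there are an integer $L$, a finite set $\mathcal G\ni0$ and $\eta>0$, all independent of $r$, with the following property. Let $\mathcal V$ be the set of $r\times r$ matrices with entries in $\mathcal G$, at most $L$ non-zero entries in each row and column, and rows $v_\mu$ of norm at most $\rho$. If $\|Q\|_{\rm op},\|Q'\|_{\rm op}\le K$ and
$$\max_{V\in\mathcal V}\sum_\mu|\psi(Q^Tv_\mu)-\psi(Q'^Tv_\mu)|\le\eta r,\tag{1}$$
then $|\Lambda(Q)-\Lambda(Q')|\le\delta r+K$.

*Proof.* Put $\epsilon=\delta/4$ and $L=1+\lceil2K^4/\epsilon^4\rceil$.

*Step 1: a finite number of rows.* Consider sequences $\mathbf a=(a_j)$ in $\mathbb R^L$ with $\sum_j|a_j|^2\le LK^2$, and let $\psi_{\mathbf a}$ be the characteristic function of $\sum_ju_ja_j$. Let $\mathcal F$ be the class of $2\sqrt L$-Lipschitz functions that vanish on the ball of radius $\epsilon$, and that are even if $P$ is. We claim that for some $\eta_1>0$,
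$$\sup_{|v|\le\rho}|\psi_{\mathbf a}(v)-\psi_{\mathbf a'}(v)|\le2\eta_1\quad\Longrightarrow\quad\sup_{f\in\mathcal F}\Big|\sum_jf(a_j)-\sum_jf(a'_j)\Big|\le\epsilon.\tag{2}$$

Otherwise, take counterexamples with $\eta_1\to0$. Order their terms by decreasing norm, so that $|a_j|^2\le LK^2/j$, and extract termwise limits $\bar{\mathbf a},\bar{\mathbf a}'$.

By sub-Gaussianity the functions $s\mapsto\psi_{\mathbf a}(sv)$ are entire and locally uniformly bounded. Vitali's theorem then shows that the differences of all moments, hence of all cumulants, tend to zero. By dominated convergence,
$$\sum_j\langle v,\bar a_j\rangle^k=\sum_j\langle v,\bar a'_j\rangle^k\qquad\text{for all }v\text{ and all }k\ge3\text{ with }\kappa_k\ne0 .$$

Letting $k\to\infty$ along even values identifies the non-zero moduli $|\langle v,\bar a_j\rangle|$ with their multiplicities, starting from the largest. If $P$ is not even, the odd values identify the signs as well. Choose $v$ so that $\langle v,\cdot\rangle$ is injective on the countable set $\{0,\pm\bar a_j,\pm\bar a'_j\}$. The non-zero terms of $\bar{\mathbf a}$ and $\bar{\mathbf a}'$ then form the same multiset, up to signs if $P$ is even.

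Only the first $LK^2/\epsilon^2$ terms contribute to the sums in (2), and $\mathcal F$ is equicontinuous. This is a contradiction, so (2) holds.

Each $\psi_{\mathbf a}$ is $K\sqrt L$-Lipschitz. It is therefore enough to check the left side of (2), with bound $\eta_1$, on a finite net of the ball. We let $\mathcal G$ consist of 0 and the coordinates of the points of this net.

*Step 2: duality.* Put $s(x)=|x|$ if $P$ is even and $s(x)=x$ otherwise. Then $\Lambda(Q)$ is the maximal weight of a perfect matching, for the weights $s(Q_{\mu\nu})$. Let $\Lambda_+(Q)$ be the maximum over partial matchings. Completing a partial matching uniformly at random adds an expected weight of at least $-\|Q\|_{\rm op}$. Hence $\Lambda\le\Lambda_+\le\Lambda+K$.

Linear programming duality for bipartite matchings gives
$$\Lambda_+(Q)=\min_{y\ge0}\Phi(y,Q),\qquad\Phi(y,Q)=\sum_\mu y_\mu+\sum_\nu\max_\mu\big(s(Q_{\mu\nu})-y_\mu\big)_+ .$$
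Take a minimizer for $Q$ and add $\epsilon$ to each coordinate. The resulting $y$ satisfies $y_\mu\ge\epsilon$ and $\Phi(y,Q)\le\Lambda_+(Q)+\epsilon r$.

Call $\mu$ and $\lambda$ neighbours if $\mu=\lambda$, or if some column of $Q$ or of $Q'$ has entries of modulus above $\epsilon$ in both rows. Each row and column has at most $K^2/\epsilon^2$ such entries. The set $S_\mu$ of neighbours of $\mu$ thus has at most $L$ elements. For $x\in\mathbb R^{S_\mu}$ put
$$\omega_\lambda=(s(x_\lambda)-y_\lambda)_+,\qquad f_\mu(x)=\omega_\mu\,\frac{\max_\lambda\omega_\lambda}{\sum_\lambda\omega_\lambda},$$
with $0/0=0$. The partial derivatives of $f_\mu$ are bounded by 2, so $f_\mu\in\mathcal F$ after padding with zero coordinates.

If $\omega_\mu>0$ in some column, every row with a positive $\omega$ in that column belongs to $S_\mu$. Therefore
$$\Phi(y,Q)=\sum_\mu y_\mu+\sum_\mu\sum_\nu f_\mu\big((Q_{\lambda\nu})_{\lambda\in S_\mu}\big),$$
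and the same identity holds for $Q'$.

For each $\mu$, choose the net point, supported on $S_\mu$, that maximizes the $\mu$-th term of (1). These rows form an element of $\mathcal V$, because the neighbour relation is symmetric. By (1) and (2), the sums over $\nu$ for $Q$ and $Q'$ differ by at most $\epsilon$, except for at most $\eta r/\eta_1$ values of $\mu$. For these values both sums lie in $[0,K^2/\epsilon]$. Thus
$$\Lambda(Q')\le\Phi(y,Q')\le\Lambda(Q)+K+2\epsilon r+\frac{\eta K^2}{\eta_1\epsilon}\,r .$$
Choose $\eta$ small enough, then exchange $Q$ and $Q'$. ∎

### B. Simulating side information

**Proposition 3.** Fix $K\ge1$ and $\delta>0$. There is $c>0$ such that the following holds for all large $r$.

Let $A$ be a random $p\times r$ matrix with $p\le Kr$ and $\mathbb E(\|A\|_{\rm op}-K)_+^4\le1/r$, and let $D,J$ be arbitrary random variables. Let $F=AU^T+Z$, where $U$ is $m\times r$ with i.i.d. entries of law $P$, $Z$ is i.i.d. off-diagonal noise, and $m\ge\sqrt r$. The matrices $U$, $Z$ and the triple $(A,D,J)$ are independent.

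If $I(A;J|D)\le c\,mr$, then some randomized estimator $T'$, based only on $(D,F)$, satisfies
$$\mathbb E\,d_G(A,T')\le\mathbb E\|A-\mathbb E[A|D,J]\|^2+\delta r .$$

*Proof.* Set $K_1=K+1$ and $\rho=1/(K_1\sqrt{1+\Delta})$. Apply Lemma 2 with norm bound $K_1^2$ and accuracy $\delta/8$. Note that $\ln|\mathcal V|=O(r\ln r)$, and that $\|V\|_{\rm op}\le L$ on $\mathcal V$.

*Step 1: deterministic matrices.* Fix $p\times r$ matrices $A,T$ of operator norm at most $K_1$, and let $Q=T^TA$. The empirical characteristic function of the columns of $F$ is
$$\widehat\varphi(w)=\frac1m\sum_{j=1}^me^{i\langle w,F_j\rangle}.$$
Its mean is $\chi(w)\psi(A^Tw)$, where $\chi$ is the characteristic function of a noise column. For $|v|\le\rho$ we have $|1-\chi(Tv)|\le\Delta|Tv|^2/2\le1/2$.

We construct an event $\mathcal E$, depending only on $(U,Z)$ and of probability $1-o(1)$, such that
$$\mathbb P\Big(\mathcal E,\ \max_{V\in\mathcal V}\sum_\mu|\widehat\varphi(Tv_\mu)-\chi(Tv_\mu)\psi(Q^Tv_\mu)|>\frac{\eta r}4\Big)\le e^{-c_1mr},\tag{3}$$
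with $c_1>0$ independent of $A$ and $T$.

For $V\in\mathcal V$ and $z\in\{\pm1,\pm i\}^r$, consider
$$f(U,Z)=\sum_{j,\mu}{\rm Re}\big(z_\mu e^{i\langle Tv_\mu,F_j\rangle}\big).$$
The sum in (3) is at most $\sqrt2\max_z(f-\mathbb Ef)/m$. It therefore suffices to bound the probability that $f-\mathbb Ef>\eta mr/6$.

The phases in $f$ are obtained by applying the matrix $VT^T[A,I]$ to the $j$-th sample of $(U,Z)$. This matrix has norm at most $\beta=LK_1(K_1+1)$. Hence $|\nabla f|^2\le\beta^2mr$, and $|\partial_k^2f|\le\beta^2$ for each of the at most $K_1mr$ coordinates.

Clip all coordinates to $[-\ell,\ell]$, with $\ell$ so large that the mean square change of a coordinate is at most $\theta^2$. Let $\mathcal E$ be the event that the total squared change is at most $2\theta^2K_1mr$. Its probability tends to one by the law of large numbers. For $\theta$ small enough, clipping changes $\mathbb Ef$ by at most $\eta mr/24$, and on $\mathcal E$ it changes $f$ by at most the same amount.

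Modifying the $k$-th clipped coordinate changes $f$ by at most $2\ell|\partial_kf|+2\ell^2\beta^2$. The sum of the squares of these bounds is $O(mr)$. We now use Theorem 6.7 of [18]: for a function of independent variables with $\sum_k(f-\inf_{x_k}f)^2\le w$ almost surely, $\mathbb P(f-\mathbb Ef>s)\le e^{-s^2/2w}$. With $s=\eta mr/12$ this gives a bound $e^{-2c_1mr}$. A union bound over the $e^{O(r\ln r)}$ pairs $(V,z)$ proves (3).

*Step 2: change of measure.* Now let $T=\mathbb E[A|D,J]$. Draw $(A',U',Z',J')$ from the law of $(A,U,Z,J)$ given $(D,F)$, independently of the original variables. Let $T'$ be computed from $(D,J')$ as $T$ is from $(D,J)$.

The tuple $(A',U',Z',D)$ has the law of $(A,U,Z,D)$ and produces the same $F$. By data processing,
$$I(J;A',U',Z'|D)\le I(J;F|D)\le I(J;A|D)\le c\,mr .$$
Consider the event in (3) for the pair $(A',T)$, intersected with $\|A'\|_{\rm op},\|T\|_{\rm op}\le K_1$. If $J$ were independent of $(A',U',Z')$ given $D$, its probability would be at most $e^{-c_1mr}$. We use the entropy inequality
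$$\mathbb P(E)\le\frac{{\rm KL}(\mathbb P\|\mathbb Q)+\ln2}{\ln(1/\mathbb Q(E))}.$$
It bounds the true probability by $c/c_1+o(1)$. The pair $(A,T)$ obeys the same bound directly. By Jensen's and Markov's inequalities, $A,A',T$ all have norm at most $K_1$ with probability $1-o(1)$.

The two estimates involve the same $\widehat\varphi$, and $|\chi|\ge1/2$. Hence (1) holds for $T^TA$ and $T^TA'$ with probability at least $1-c/c_1-o(1)$. Both values of $\Lambda$ have second moment $O(r^2)$. For $c$ small enough, Lemma 2 and the Cauchy–Schwarz inequality give
$$\mathbb E|\Lambda(T^TA)-\Lambda(T^TA')|\le\delta r/2 .$$

Since $d_G(A,T)=\|A\|^2+\|T\|^2-2\Lambda(T^TA)$, we obtain $\mathbb E\,d_G(A',T)\le\mathbb E\|A-T\|^2+\delta r$. Finally, $(A,J)$ and $(A',J')$ are i.i.d. given $(D,F)$, so $(A,T')$ has the law of $(A',T)$. ∎

### C. End of the proof of Theorem 1

For item 2, let $p=\lfloor(1-\delta)n\rfloor$ and $m=n-p$. Let $\sqrt r\,A$ be the first $p$ rows of $X$, and $U$ the other rows. Let $D$ be the upper left $p\times p$ block of $Y$, $F$ the off-diagonal block, and $J$ the field on the first $p$ rows.

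The norm hypothesis follows from the standard bound $\|X\|_{\rm op}\le C(\sqrt n+\sqrt r+s)$, which holds with probability at least $1-2e^{-s^2}$ [19]. Moreover $I(A;J|D)\le tpr/2\le c\,mr$ as soon as $t\le2c\delta$.

Apply Proposition 3 with accuracy $a\delta/2$. Estimate the first $p$ rows by $\sqrt r\,T'$ and the others by zero. The risk is at most $e(p,t)+\delta/2+m/n$, which proves item 2.

For item 3, take instead $p=r$, a constant $D$, and for $J$ a field of strength $1/\delta$ on the first $r$ rows. Then $I(A;J)\le r^2/(2\delta)$, which is less than $c\,mr$ when $n/r$ is large enough. These rows can thus be estimated from $Y$ with quotiented error at most $2\delta$ per entry.

Lemma 1, applied to these rows and to their optimal alignment, bounds their error given $(Y,H_\tau)$ by $2\delta+o(1)$. By exchangeability of the rows, $e(n,\tau)\le2\delta+o(1)$ for all large enough ratios $n/r$. Item 2 concludes the proof. ∎

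## V. The posterior as an orbit of pure states

We now prove Theorem 2. Choose $\delta_r\to0$, with $\delta_r\ge1/r$, slowly enough that Theorem 1.2 applies with $t=2\tau$. Put $k_r=\lceil\delta_rbr\rceil+1$. By telescoping,
$$\sum_{ar\le n\le br}\big[e(n-k_r,2\tau)-e(n,2\tau)\big]\le k_r .$$
All but $o(r)$ of these non-negative terms are at most $\sqrt{\delta_r}$. The corresponding sizes are regular. For regular sizes,
$$e(n,2\tau)\le e(n,2t)\le e(n,t)\le\iota(n,t)\le R_G(n)+o(1)\le e(n,2\tau)+o(1),\tag{4}$$
which proves item 1.

The other items follow from the fact that the residual $\xi$ stays unpredictable even after optimizing over the group.

**Lemma 4.** Let the sizes be regular, and let $\Theta$ be conditionally independent of $X$ given $(Y,H_t)$. Let $J$ be a tuple of a bounded number of arbitrary random elements of $\mathcal B_r$. If $T$ is a function of $(Y,H_t,\Theta,J)$ with $\|T\|_{\rm av}=O(1)$, then $\mathbb E\langle\xi,T\rangle=o(nr)$.

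*Proof.* Let $\widetilde M=\mathbb E[X|Y,H_t,\Theta,J]$. Two independent fields of strength $t$ amount to one of strength $2t$. Lemma 1 with $D=(Y,H_t,\Theta)$, followed by (4), gives
$$\|\widetilde M-M\|_{\rm av}^2\le e(n,t)-e(n,2t)+O\Big(\frac{\ln r}{tr}\Big)=o(1).$$
It remains to note that $\mathbb E\langle\xi,T\rangle=\mathbb E\langle\widetilde M-M,T\rangle$. ∎

Let $T=T(Y,\Theta)$ have bounded average norm, and let $g$ be any random element of $\mathcal B_r$. Lemma 4 gives
$$\|Xg-T\|_{\rm av}^2=1-q+\|Mg-T\|_{\rm av}^2+o(1).\tag{5}$$
Choose $g$ optimal first for $X$, then for $M$. For $\Gamma=G$ or $\Gamma=\mathcal S_r$ we obtain
$$\mathbb E\,d_\Gamma(X,T)=(1-q)nr+\mathbb E\,d_\Gamma(M,T)+o(nr).\tag{6}$$
Taking $T=X^*$ and $g=g^*$ in (5) yields
$$\|Mg^*-X^*\|_{\rm av}=o(1).\tag{7}$$

Introduce replicas $(X^j,H^j)$ that are i.i.d. copies of $(X,H_t)$ given $Y$, with $X^0=X$. Denote their means, residuals and alignments by $M^j$, $\xi^j$ and $g_j^*$. Lemma 4 applies to each replica, with the others playing the role of $\Theta$.

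By (7) and the triangle inequality, $\mathbb E\,d_G(M^i,M^j)=o(nr)$. The estimator of item 2 is $M^1$, so (6) proves that item.

For item 3, let $j\ge2$. For any random $g$, Lemma 4 gives
$$\|X^jg-X^1\|_{\rm av}^2=2(1-q)+\|M^jg-M^1\|_{\rm av}^2+o(1).$$
The optimal alignment $g_j$ therefore satisfies $\|M^jg_j-M^1\|_{\rm av}=o(1)$. With $g_1=I$, the average of the aligned samples is $\bar X=M^1+k^{-1}\sum_j\xi^jg_j$, up to $o(1)$ in average norm. All cross terms are again negligible, so
$$\|X^0g-\bar X\|_{\rm av}^2=(1+1/k)(1-q)+\|M^0g-M^1\|_{\rm av}^2+o(1).$$
Minimizing over $g$ proves item 3.

For item 4, take $x=X^1g_1^*$ and $x'=X^2g_2^*$. We use (7) and the bound $\|T^TT'\|_\diamond\le\|T\|\|T'\|/r$. Up to an error of expected $\diamond$-norm $o(n)$,
$$x^Tx'-X^{*T}X^*=(\xi^1g_1^*)^Tx'+X^{*T}\xi^2g_2^* .$$
Apply Lemma 4 to each term, including in $J$ the element $h$ that attains its $\diamond$-norm. Both expected norms are $o(n)$. ∎

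The same argument gives
$$\mathbb E\|\xi^TM\|_\diamond=o(n),\qquad\mathbb E\|X^{*T}(Xg^*-X^*)\|_\diamond=o(n).\tag{8}$$

## VI. The case of Gaussian noise

### A. A scalar order parameter

We take $t=\tau$ and first show that
$$\mathbb E\|\xi^T\xi/n-(1-q)I\|_\diamond\to0.\tag{9}$$
Let $h$ attain this norm. It is a function of $\omega=(X,Z,W)$. Put $C_h=(2I-h-h^T)/4$, so that $0\preceq C_h\preceq I$. Since ${\rm Tr}(h\,\xi^T\xi)=\|\xi\|^2-2\|\xi C_h^{1/2}\|^2$, it suffices to prove
$$\mathbb E\|\xi C_h^{1/2}\|^2\ge n(1-q)\,\mathbb E\,{\rm Tr}\,C_h-o(nr).\tag{10}$$

Let $D=(Y,H_\tau)$. For deterministic $0\preceq C\preceq I$, introduce a further observation $\widetilde H_C=\sqrt\tau\,XC^{1/2}+\widetilde W$, and set $\mathcal I(C)=I(X;\widetilde H_C|D)$. This observation is a degraded version of a field of strength $\tau$. The I-MMSE relation therefore gives
$$\mathcal I(C)\ge\frac{\tau n}2{\rm Tr}(C\Sigma),$$
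where $\Sigma$ is the matrix $\mathbb E\,\xi^T\xi/n$ computed at field $2\tau$. This matrix is invariant under permutations and satisfies $0\preceq\Sigma\preceq I$. Its off-diagonal entries thus have a common value of modulus at most $1/r$, and
$$\mathcal I(C)\ge\frac{\tau n}2\big[e(n,2\tau)\,{\rm Tr}\,C-1\big].$$
In the other direction,
$$I(X;\widetilde H_{C_h}|D,h)\le\frac\tau2\,\mathbb E\|\xi C_h^{1/2}\|^2 .$$
Since $\tau\ge1/\ln r$, inequality (10) will follow from (4) and
$$I(X;\widetilde H_{C_h}|D,h)\ge\mathbb E\,\mathcal I(C_h)-O(r^{7/4}\ln r).\tag{11}$$

We use two published facts.

- *Marton's inequality* [20]. A law $\mathbb P$ can be coupled to a product law $\mathbb Q$ on $N$ coordinates with expected Hamming distance at most $\sqrt{N\,{\rm KL}(\mathbb P\|\mathbb Q)/2}$.
- *Regularity of Gaussian mixtures* [21, Proposition 2]. The density $p$ of the sum of a random vector $S$ and an independent standard Gaussian vector satisfies $|\nabla\ln p(y)|\le3|y|+4\,\mathbb E|S|$.

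Let $O_C$ be the vector $(D,\widetilde H_C)$, rescaled to have unit noise, and let $p_C$ be its density. Write $\mathsf h$ for differential entropy. Conditioning on a value of $h$ multiplies a density by at most the inverse probability of that value. Therefore
$$\mathsf h(O_{C_h}|h)\ge-\mathbb E\ln p_{C_h}(O_{C_h})-\ln|\mathcal B_r| .$$

Apply Marton's inequality conditionally on $h$. It gives a copy $\bar\omega$ of $\omega$, independent of $h$, at a Hamming distance $d$ with $\mathbb E\,d=O(r^{3/2}\sqrt{\ln r})$. Build $\bar O_C$ from $\bar\omega$ and the same $\widetilde W$. Then
$$|O_C-\bar O_C|\le{\rm const}\cdot\Big(1+\frac{\|X\|_{\rm op}+\|\bar X\|_{\rm op}}{\sqrt r}\Big)\big(|\omega|_\infty+|\bar\omega|_\infty\big)\sqrt d .$$
In every $L^k$, the two brackets are respectively $O(1)$ and $O(\sqrt{\ln r})$, while $\sup_C|O_C|$ and $\sup_C|\bar O_C|$ are $O(r)$. The gradient bound and Hölder's inequality give
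$$\mathbb E|\ln p_{C_h}(O_{C_h})-\ln p_{C_h}(\bar O_{C_h})|=O(r^{7/4}\ln r).$$

By independence, $-\mathbb E\ln p_{C_h}(\bar O_{C_h})$ is the average over $h$ of the entropy of $p_{C_h}$. Subtracting $\mathsf h(D|h)\le\mathsf h(D)$ and $\mathsf h(\widetilde W)$ proves (11), and hence (9).

Bernstein's inequality gives $\mathbb E\max_{\mu,\nu}|(X^TX/n-I)_{\mu\nu}|\to0$. Expand $X^TX$ with $X=M+\xi$, and use (8) and (9). This yields $\mathbb E\|M^TM/n-qI\|_\diamond\to0$. Theorem 3.1 now follows from (7) and Theorem 2.4. ∎

We shall use this result through the following observation. In a matrix $B$, a maximal family of entries of modulus above $\epsilon$, lying in distinct rows and columns, has at most $r\|B\|_\diamond/\epsilon$ members. Deleting their indices leaves only entries of modulus at most $\epsilon$. Thus, after deleting a set of *bad* indices of expected size $o(r)$,
$$|\langle X^*_\mu,X^*_\nu\rangle/n-q\,\delta_{\mu\nu}|\le\epsilon_r,\qquad\epsilon_r\to0.\tag{12}$$

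### B. The critical field

Let $t=\gamma t_c$ with $\gamma>1$. By (8), we may enlarge the bad set so that (12) also holds for the products $\langle X^*_\mu,(Xg^*)_\nu\rangle$.

Fix a small $\epsilon>0$. Any unit vector has scalar product above $\epsilon\sqrt n$ in modulus with at most $\|X\|_{\rm op}^2/(\epsilon^2n)$ columns of $X$. The bad columns of $X^*$ therefore affect only $o(r)$ columns of $X$. For every other column $X_\mu$, the overlap
$$\frac{|\langle X_\mu,X^*_\nu\rangle|}{\sqrt n\,\|X^*_\nu\|}$$
is $\sqrt q+o(1)$ when $\nu$ is its partner under $g^*$, and at most $\epsilon$ otherwise. Zero columns of $X^*$ are ignored.

Decode the partner of $\mu$, together with its sign, by maximizing $|\langle(H_t)_\mu,X^*_\nu\rangle|/\|X^*_\nu\|$ over $\nu$. With probability $1-o(1)$, the true partner scores $(1+o(1))\sqrt{2\gamma\ln r}$, while all others score at most $(1+\epsilon\sqrt{\gamma/q})\sqrt{2\ln r}$. For small $\epsilon$, the expected fraction of errors thus vanishes.

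Use the decoded signed columns of $X^*$ as an estimator, replacing by zero those of norm above $2\sqrt n$. This gives $e(n,t)\le1-q+o(1)$. The reverse bound follows from $e(n,t)\ge e(n,\tau)$.

Since $g^*$ is uniform given $Y$, Fano's inequality applied column by column gives $I(g^*;H_t|Y)\ge(1-o(1))\,r\ln r$. The I-MMSE relation, Lemma 1 and (4) also give
$$I(X;H_t|Y,g^*)\ge\frac{tnr}2\,{\rm mmse}(X|Y,H_\tau,g^*)\ge\frac{tnr}2\,(1-q-o(1)).$$
These two informations add up to $I(X;H_t|Y)$. As $r\ln r=qt_cnr/2$, we obtain
$$\int_0^{\gamma t_c}[1-e(n,s)]\,ds\le q(\gamma-1)t_c+o(t_c).$$
The integrand is non-negative and non-decreasing. For $\gamma'<1$ it follows that
$$(1-\gamma')\,[1-e(n,\gamma't_c)]\le q(\gamma-1)+o(1).$$
Letting $\gamma\downarrow1$ proves Theorem 3.2. ∎

### C. Unsigned permutations

Let $P$ be even. It suffices to consider estimators with $\|T\|_{\rm av}\le2$, since any other has a larger risk than $T=0$. Recall that $g^*$ is uniform on $\mathcal B_r$ given $Y$. By (6) and (7), the risk of $T$ for $d_{\mathcal S_r}$ is
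$$1+\frac1{nr}\,\mathbb E\Big[\sum_\nu\|T_\nu\|^2-2\max_\pi\sum_\nu\sigma_{\pi(\nu)}\langle T_\nu,X^*_{\pi(\nu)}\rangle\Big]+o(1),\tag{13}$$
where the $\sigma_\mu$ are independent uniform signs, independent of $Y$.

The bad set in (12) depends only on $Y$. By Theorem 3.1, its columns have expected total squared norm $o(nr)$. We may therefore set them to zero.

*Lower bound.* For a vector $x$, order the indices $\mu_1,\mu_2,\dots$ by decreasing $|\langle x,X^*_\mu\rangle|$. The first favourable sign occurs at rank $j$ with probability $2^{-j}$. Hence
$$\mathbb E_\sigma\max_\mu\sigma_\mu\langle x,X^*_\mu\rangle\le\sum_j2^{-j}|\langle x,X^*_{\mu_j}\rangle|\le\|x\|\sqrt{n(q/3+\epsilon_r)},$$
by the Cauchy–Schwarz inequality, (12), and $\sum_{j\ge1}4^{-j}=1/3$. Each column of $T$ thus contributes at least $-n(q/3+\epsilon_r)$ to the expectation in (13).

*Upper bound.* Fix a depth $d$. Form $(1-o(1))\,r/2^d$ complete binary trees with $2^d$ leaves each, and label their internal nodes by distinct good indices. To each leaf attach the column
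$$T_\nu=\sum_{j=1}^d2^{-j}s_jX^*_{\mu_j},$$
where $\mu_j$ is its ancestor at height $j$, and $s_j=\pm1$ tells in which subtree of $\mu_j$ the leaf lies. The remaining columns of $T$ are zero.

Given $\sigma$, run a knockout tournament in each tree. At node $\mu$ two leaves meet, one from each subtree. The leaf with $s=\sigma_\mu$ is assigned to $\mu$, and the other moves up. This assignment is injective.

A leaf is assigned at height $j$ with probability $2^{-j}$, and then scores $n(2^{-j}q+O(\epsilon_r))$. The one unassigned leaf in each tree is matched arbitrarily, at a cost $O(n)$. Since $\|T_\nu\|^2=n\big(q\sum_{j\le d}4^{-j}+O(\epsilon_r)\big)$, the risk (13) is at most
$$1-q\sum_{j\le d}4^{-j}+O(2^{-d})+o(1).$$
Letting $d\to\infty$ proves Theorem 3.3. ∎

## VII. Conclusions

In extensive rank matrix factorization, a vanishing field and a quotiented distance give the same asymptotic error at all but a vanishing fraction of sizes. The three-level problem of [1] reduces to drawing one posterior sample and computing one-site means in the field it generates. Three examples show the scope of this statement.

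- **Knowing the exact symmetry group is not enough.** Let $S$ be uniform on $\{\pm1\}^N$, and let $Y=S$ with probability $2/3$ and $Y=-S$ otherwise. No non-trivial symmetry acts on $S$ alone, and the Bayes risk per entry is $8/9$. Yet any fixed positive field makes the error vanish as $N\to\infty$. Proposition 3 is what excludes such hidden degeneracies in matrix factorization.

- **The Gaussian prior must be excluded.** Its symmetry group is ${\rm O}(r)$, of dimension comparable to $nr$. Write $X=X_0O$, with $O$ uniform on ${\rm SO}(r)$ and independent of $(X_0,Y)$. Haar concentration [22] gives $\ln\mathbb Ee^{\langle B,O\rangle}\le C\|B\|^2/r$. The Donsker–Varadhan inequality then yields $\sqrt t\,\mathbb E\langle M,X\rangle\le tnr/2+O(tr^2)$, that is $e(n,t)\ge1-O(\sqrt t)$. In contrast, an independent copy $\widetilde X$ satisfies $\mathbb E\max_O\langle XO,\widetilde X\rangle\ge c\,nr$ for some $c>0$. The estimator $c\widetilde X$ thus has ${\rm O}(r)$-quotiented risk at most $1-c^2$.

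- **The results extend to dictionary learning.** Proposition 3 assumes nothing about the law of $A$ beyond a norm bound. Suppose one observes $n$ columns of $AU^T+Z$ and estimates $\sqrt r\,A$, with all dimensions proportional. Theorems 1.1, 1.2 and 2.1–2.3 then hold with the same proofs, $D$ now being the first $\lfloor(1-\delta)n\rfloor$ samples and errors being normalized per entry of $A$.

We have characterized $q$ as the slope of a mutual information in a vanishing field, but we have not evaluated it in closed form. Our estimators also require sampling the posterior, for which we claim no efficient algorithm. The exceptional sizes, which include possible first-order transitions, are not described. Finally, it would be interesting to know whether Theorem 3 holds for non-Gaussian noise.
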